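\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\x}{\times}
\newcommand{\bd}{\bar\partial}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\HC}{HC}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{K-contact structures on spheres which are not of Sasaki type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the standard sphere of every odd dimension at least $9$ carries a
K-contact structure whose contact structure underlies no Sasakian structure. From
dimension $11$ on there are infinitely many such contact structures. We also compute
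the positive equivariant symplectic homology of index-positive quasi-regular
K-contact manifolds. This turns the parity of the odd Betti numbers of K\"ahler
orbifolds into an obstruction which depends on the contact structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A central theme of the book of Boyer and Galicki \cite{BG} is the gap between
K-contact and Sasakian geometry. It plays in odd dimensions the role that the gap
between symplectic and K\"ahler geometry plays in even dimensions.

Let $M$ be a closed manifold of dimension $2n+1$ with a contact form $\eta$, contact
structure $\SD=\ker\eta$ and Reeb vector field $\xi$. We use the following terminology.
\begin{itemize}
\item The form $\eta$ is {\em K-contact} if its Reeb flow preserves a complex
structure $\Phi$ on $\SD$ compatible with $d\eta$.
\item It is {\em Sasakian} if $\Phi$ can moreover be chosen integrable as a CR structure.
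\item It is {\em quasi-regular} if its Reeb flow is periodic.
\item A contact structure is {\em of Sasaki type} if it is the kernel of some
Sasakian form.
\end{itemize}

The usual way to prove that a K-contact manifold is not Sasakian is to examine one of
the following:
\begin{enumerate}
\item its odd Betti numbers or its fundamental group \cite[Chapter 7]{BG},
\item the hard Lefschetz property \cite{CNY},
\item its cup products and Massey products \cite{BFMT,MT},
\item in dimension $5$, the torsion of its homology \cite{Kollar}.
\end{enumerate}
In this way simply connected K-contact non-Sasakian manifolds were found by Hajduk and
Tralle \cite{HT} in dimensions $\geq 9$, by Mu\~noz and Tralle \cite{MT} in dimension
$7$, and by Mu\~noz \cite{Munoz} in dimension $5$ (see also \cite{MR}). This settled
Open Problems 7.4.1 and 10.2.1 of \cite{BG}.

All these obstructions are invariants of the manifold $M$. They give no information
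about the K-contact structures on a manifold which happens to be Sasakian. The extreme
case is that of the spheres, which carry a great many contact structures of Sasaki
type, arising from links of singularities \cite{BG,BMK,KK}.

{\it Is every K-contact structure on a sphere of Sasaki type?}

We answer this question in the negative in all dimensions $\geq 9$. To our knowledge
no example was known in any dimension.

\begin{theorem}\label{thm:main}
For every $n\geq 4$, the standard smooth sphere $S^{2n+1}$ admits a quasi-regular
K-contact form whose contact structure is not of Sasaki type. For $n\geq 5$ there are
infinitely many pairwise non-contactomorphic such contact structures.
\end{theorem}

The examples of \cite{MT} are detected by an odd Betti number. Ours also have an odd
Betti number, but it belongs to the space of exceptional Reeb orbits, and the
topology of $M$ does not see it. Since another contact form for $\SD$ has other
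orbits, we must show that the contact structure does see it. For this we use the
positive equivariant symplectic homology $\HC_*(M,\SD)$ with rational coefficients.
Call a contact form {\em index-positive} if all its closed orbits have lower
Conley--Zehnder index $\mu>3-n$ (see Section \ref{sec:4}).

\begin{theorem}\label{thm:HC}
Let $\eta$ be an index-positive quasi-regular K-contact form on a closed simply
connected manifold $M^{2n+1}$, $n\geq 2$, with $c_1(\SD)=0$, and let $\phi_t$ be its
Reeb flow. Then
$$
\dim \HC_j(M,\SD)=\sum_{\ell>0}\ \sum_{Z} b_{j-\mu(Z,\ell)}(Z/S^1),
$$
where $Z$ runs over the components of $\Fix(\phi_\ell)$, and $\mu(Z,\ell)$ is the index
of the orbits of period $\ell$ in $Z$.
\end{theorem}

\begin{corollary}\label{cor:parity}
In the situation of Theorem \ref{thm:HC}, if $\SD$ is of Sasaki type, then
$\dim\HC_j(M,\SD)$ is even for all $j\equiv n+1 \pmod 2$.
\end{corollary}

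The sum in Theorem \ref{thm:HC} is the rank of the first page of the Morse--Bott
spectral sequence of Kwon and van Koert \cite{KK}. That sequence is known to
degenerate when there is no homology in odd degrees \cite{BMK,GS}, but it is the odd
degrees that we need. In cylindrical contact homology the formula goes back to
Bourgeois \cite{Bourgeois}, under transversality assumptions. Corollary
\ref{cor:parity} relies also on the work of McLean \cite{McLean} and of Li and Zhou
\cite{LZ} on minimal discrepancies. Our construction starts from Auroux's
disconnected symplectic surfaces in the $4$-torus, described in \cite{Giroux}.

\section{A symplectic hypersurface with odd first Betti number}\label{sec:2}

Let $\omega$ be the Fubini--Study form on $\CP^3$, normalised so that a line has area
$1$. A section $s$ of a complex line bundle will be called {\em symplectic} if it
vanishes transversally along a symplectic submanifold, on which it induces the
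symplectic orientation. This holds if $|\bd s|<|\partial s|$ on the zero set, for some
compatible almost complex structure \cite{Donaldson}.

\begin{proposition}\label{prop:B}
The bundle $\SO(9)\to\CP^3$ has a symplectic section whose zero set $B$ is connected
and has $b_1(B)=1$.
\end{proposition}

We shall obtain $B$ by smoothing the union of a quartic and a quintic which meet along
a disconnected surface. This takes two lemmas.

\begin{lemma}\label{lem:quartic}
There are a smooth quartic $S\subset\CP^3$, a smooth plane section $\Gamma\subset S$
and a symplectic surface $C\subset S$ with exactly two components, such that
$[C]=5[\Gamma]$ in $H_2(S,\ZZ)$ and $C$ meets $\Gamma$ orthogonally with respect to
$\omega$.
\end{lemma}

\begin{proof}
Let $A=\RR^4/\ZZ^4$, let $e_1,f_1,e_2,f_2$ be the basis of $\ZZ^4$, and let $\Theta$
be the standard symplectic form, Poincar\'e dual to $e_1\wedge f_1+e_2\wedge f_2$. Put
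$g=2f_1-f_2$ and $g'=f_1+2f_2$, and consider the oriented subtori
$$
T_1=e_1\wedge g,\quad T_2=e_2\wedge g',\quad T_3=e_1\wedge g',\quad T_4=e_2\wedge(-g).
$$
They are symplectic, $T_1\cdot T_2=T_3\cdot T_4=5$, and $2T_1+2T_2+T_3+T_4$ is dual to
$5\Theta$. Each of $T_1,T_2$ shares a direction with each of $T_3,T_4$, so generic
translates of the former are disjoint from generic translates of the latter. Take two
generic translates of each of $T_1,T_2$ and one of each of $T_3,T_4$, and add their
images under $-1$. The union $U$ is dual to $10\Theta$. It avoids the fixed points of
$-1$, and it has two components, each invariant under $-1$. Its only singularities are
positive transverse double points.

Give $A$ the complex structure of a product $E\x E$ of elliptic curves, with factors
$e_1\wedge f_1$ and $e_2\wedge f_2$. For generic $p,p'$, the divisor
$(\{\pm p\}\x E)\cup(E\x\{\pm p'\})$ is cut out by a second order theta function. It
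meets $U$ transversally and positively, at smooth points of both. This persists if we
slightly move the period matrix and the theta function. After a generic small move,
$(A,\Theta)$ is a Jacobian, and $|2\Theta|$ embeds $A/\pm1$ as a Kummer quartic
$S_0\subset\CP^3$ with sixteen nodes. The divisor becomes the preimage of a smooth
plane section $S_0\cap\Pi$ avoiding the nodes. Smoothing the double points of
$U/\pm1$, we get a surface $C_0\subset S_0$ with two components. It is symplectic for
the flat form $2\Theta$, and it meets $\Pi$ transversally and positively.

By the $\partial\bd$-lemma on $A$, we have $2\Theta=\omega+dd^c\varphi$ away from the
nodes, with $\varphi$ continuous on $S_0$. We modify $\varphi$ in small balls around
the nodes, disjoint from $C_0$. Let $x$ be affine coordinates centred at a node, $\psi$
a local potential for $\omega$, and $\chi$ a cut-off function equal to $1$ near the
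node. For small $\epsilon>0$, the function $\psi+\varphi+\epsilon\chi\log|x|^2$ is
strictly plurisubharmonic on the smooth part of $S_0$ in the ball, and it tends to
$-\infty$ at the node. Replace $\psi+\varphi$ by the regularised maximum of this
function and $|x|^2-R$, with $R$ large. The new $\varphi$ extends smoothly to $\CP^3$,
by $|x|^2-R-\psi$ near the nodes. The form $\Omega=\omega+dd^c\varphi$ is then positive
on $T\CP^3$ near the nodes and on $TS_0$ elsewhere, and it restricts to $2\Theta$
near $C_0$.

Hence $\Omega$ is K\"ahler on every smooth quartic $S$ close to $S_0$. Away from the
nodes $S$ is $C^1$-close to $S_0$. So $C_0$ gives an $\Omega$-symplectic surface
$C\subset S$, which meets $\Gamma=S\cap\Pi$ transversally and positively. The space
$H_2(S,\QQ)$ is spanned by the vanishing spheres and by cycles lying away from the
nodes. On both kinds, $C$ and $5\Gamma$ have the same intersection numbers. As
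$H_2(S,\ZZ)$ is torsion-free, $[C]=5[\Gamma]$.

The forms $\Omega|_S$ and $\omega|_S$ are K\"ahler and cohomologous, and $\Gamma$ is
symplectic for all their convex combinations. By Moser's theorem, an isotopy of $S$
preserving $\Gamma$ makes $C$ symplectic for $\omega$. Finally, the positive
intersections with $\Gamma$ can be made orthogonal by \cite[Lemma 2.3]{Gompf}.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $s_1,s_2$ be symplectic sections of $\SO(d_1),\SO(d_2)$, $d_i>0$, with zero sets
$S_1,S_2$. Let $s$ be a section of $\SO(d_1+d_2)$, and let $J$ be an almost complex
structure compatible with $\omega$. Suppose that
\begin{itemize}
\item along $Y=S_1\cap S_2$, the derivatives $\nabla s_1,\nabla s_2$ are $J$-linear and
linearly independent over $\CC$, and
\item $s|_Y$ vanishes transversally, and $\nabla s$ is $J$-linear at its zeros.
\end{itemize}
Then $F=s_1s_2+\epsilon s$ is symplectic for small $\epsilon>0$. If $S_1,S_2$ are
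connected with $b_1=0$, then the zero set $X$ of $F$ is connected and
$b_1(X)=b_0(Y)-1$.
\end{lemma}

\begin{proof}
Suppose that $F$ fails to be symplectic at zeros $p_\epsilon\to p$, for a sequence
$\epsilon\to0$. As $s_1s_2$ is symplectic outside $Y$, we have $p\in Y$. Put
$\rho=|s_1|+|s_2|$. Near $Y$ we have $\bd s_i=O(\rho)$, and so, for some $\kappa>0$,
$$
|\partial F|\geq \kappa\rho-O(\epsilon),\qquad
|\bd F|\leq O(\rho^2)+\epsilon|\bd s|.
$$
At $p_\epsilon$ we have $|\partial F|\leq|\bd F|$, hence $\rho=O(\epsilon)$. Then
$\epsilon|s|=|s_1s_2|=O(\epsilon^2)$, so $s(p)=0$ and $|\bd F|=o(\epsilon)$. But if $v$
is a unit vector in $\ker\partial s_1\cap\ker\partial s_2$ at $p_\epsilon$, then
$|\partial F(v)|=\epsilon|\partial s(v)|$, and $|\partial s(v)|$ has a positive limit.
This is a contradiction.

Use $(s_1,s_2)$ as fibre coordinates on a tubular neighbourhood $\nu Y$ whose fibres
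are orthogonal to $Y$. We may deform $s$ linearly, keeping $s|_Y$ fixed, until it is
constant on these fibres. The hypotheses hold throughout, so this changes $X$ by an
isotopy. Thus $X=V_1\cup N\cup V_2$, where $V_i\cong S_i\setminus\nu Y$, and $N\to Y$
has fibres $\{s_1s_2=-\epsilon s\}$. These are annuli, which are pinched over the zeros
of $s$.

Each component of $Y$ has positive degree, so it contains a zero of $s$. Therefore the
meridians of $Y$ in $S_i$ bound in $N$. They span $H_1(V_i,\QQ)$, because
$b_1(S_i)=0$. Also $H_1(\partial N)\to H_1(N)$ is onto. It follows that
$H_1(\partial N)\to H_1(V_1)\oplus H_1(V_2)\oplus H_1(N)$ is onto over $\QQ$. Now $X$ is
connected, $N$ has $b_0(Y)$ components and $\partial N$ has $2b_0(Y)$. The
Mayer--Vietoris sequence gives $b_1(X)=2b_0(Y)-(b_0(Y)+2)+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Take $S=\{q=0\}$, $\Gamma=\{q=l=0\}$ and $C$ as in Lemma \ref{lem:quartic}, with $l$
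linear. Along $C$ there is an $\omega$-orthogonal splitting
$T\CP^3=TC\oplus\nu_{C/S}\oplus\nu_S$. Choose a compatible $J$ which preserves it, and
which is standard on $\nu_S$ and at the points of $C\cap\Gamma$. This is possible
because $C$ and $\Gamma$ are orthogonal. Since $[C]=5[\Gamma]$, there is a section $s$
of $\SO(5)$ such that $s|_S$ vanishes transversally exactly along $C$, and $\nabla s$
is $J$-linear along $C$.

Apply Lemma \ref{lem:smoothing} to $q,l,s$ and the standard complex structure. We get a
symplectic section $q'=ql+\epsilon s$, whose zero set $S'$ is connected with
$b_1(S')=0$. We have $S\cap S'=C$, and along $C$ the derivative
$\nabla q'=l\,\nabla q+\epsilon\nabla s$ is $J$-linear and independent of $\nabla q$.
As $\SO(9)$ has positive degree on both components of $C$, it has a section $s'$ such
that $s'|_C$ has transverse zeros, at which $\nabla s'$ is $J$-linear. Apply Lemma
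\ref{lem:smoothing} again, to $q,q',s'$ and $J$. The resulting hypersurface has
$b_1=b_0(C)-1=1$.
\end{proof}

\section{K-contact structures on spheres}\label{sec:3}

We now add powers of new variables to an equation of $B$. Topologically this is the
cyclic suspension of \cite{Neumann}. The first point is that it preserves contact
submanifolds; the argument is the usual one for contact branched covers
\cite{Geiges,ON}.

Let $\alpha$ be the standard contact form on the unit sphere
$S^{2m+1}\subset\CC^{m+1}$. Call a smooth function $f:\CC^{m+1}\to\CC$ {\em positive}
if its restriction to the sphere vanishes transversally along a submanifold $K_f$, and
$\alpha\wedge(d\alpha)^{m-1}>0$ on $K_f$ with its induced orientation.

\begin{lemma}\label{lem:suspension}
If $f$ is positive and $a\geq2$, then $f(x)+(z/\delta)^a$ is positive on $\CC^{m+2}$
for all small $\delta>0$.
\end{lemma}

\begin{proof}
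Put $\tau=\delta^2$ and $z=\delta\zeta$. On the zero set in $S^{2m+3}$, the variable
$\zeta$ stays inside a fixed disc $D$. So this zero set is identified with
$$
Z_\tau=\{(x,\zeta)\in S^{2m+1}\x D \; : \; f(\sqrt{1-\tau|\zeta|^2}\,x)+\zeta^a=0\},
$$
and the contact form becomes $\alpha_\tau=(1-\tau|\zeta|^2)\alpha+\tau\lambda$, where
$\lambda$ is the standard Liouville form of $\CC$. The equation is transverse for
$\tau=0$. Thus the $Z_\tau$ form a smooth family of closed manifolds for small
$\tau\geq 0$, all containing $R=K_f\x\{0\}$. Identify them by an isotopy fixing $R$,
and write $\alpha_\tau\wedge(d\alpha_\tau)^m=v_\tau\,\mathrm{vol}$.

The projection $Z_0\to S^{2m+1}$ is an orientation preserving local diffeomorphism
outside $R$, so $v_0>0$ there. Along $R$ we have $TZ_\tau=TK_f\oplus\CC$, and
$$
\alpha_\tau\wedge(d\alpha_\tau)^m=m\tau\,\alpha\wedge(d\alpha)^{m-1}\wedge d\lambda .
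$$
Hence $v_0=0$ and $\partial_\tau v_\tau>0$ on $R$. It follows that $v_\tau>0$ everywhere
for small $\tau>0$.
\end{proof}

The section of Proposition \ref{prop:B} is a function of weight $9$ for the Hopf action
on $S^7$. Approximate it in $C^1$ by a polynomial in $y,\bar y$, $y\in\CC^4$, take the
part of weight $9$, and homogenise with powers of $|y|^2$. We get a polynomial
$P(y,\bar y)$ of some bidegree $(9+m,m)$. Its zero set in $\CP^3$ is symplectic and
isotopic to $B$, and we keep calling it $B$. The function $P$ is positive, since $K_P$
is the Boothby--Wang fibration over $B$.

Fix $n\geq 4$, and define exponents
$$
a=(a_1,\ldots,a_{n+2})=
\begin{cases}
(9,9,9,9,2,5), & n=4,\\
(9,9,9,9,2,\ldots,2,5,c), & n\geq5.
\end{cases}
$$
Here $c=90N+1$, and $N$ is any positive multiple of $8\,|bP_{2n+2}|$. The number of
exponents equal to $2$ will be denoted by $k$, so $k\geq 1$. By Lemma
\ref{lem:suspension} we can choose $\delta_5,\ldots,\delta_{n+2}>0$, in this order, so that
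$$
F(y,z)=P(y,\bar y)+\sum_{i=5}^{n+2}(z_i/\delta_i)^{a_i}
$$
is positive. Put $M_a=K_F\subset S^{2n+3}$. Let $\phi_t$ be the flow which multiplies
the $i$-th coordinate of $\CC^{n+2}$ by $e^{2\pi \sqrt{-1}\,t/a_i}$. Then
\begin{equation}\label{eqn:weight}
F\circ\phi_t=e^{2\pi\sqrt{-1}\,t}F .
\end{equation}

\begin{theorem}\label{thm:sphere}
The flow $\phi_t$ is the Reeb flow of a quasi-regular K-contact form $\eta_a$ on $M_a$,
and $M_a$ is diffeomorphic to the standard sphere $S^{2n+1}$.
\end{theorem}

\begin{proof}
The generator $\xi$ of the flow is tangent to $M_a$, it preserves $\alpha$, and
$\alpha(\xi)>0$. So it is the Reeb field of $\eta_a=(\alpha/\alpha(\xi))|_{M_a}$. As the
flow is periodic, it preserves a compatible complex structure on $\SD_a=\ker\eta_a$.

We compare $M_a$ with the Brieskorn link $\Sigma_a$, in which $P$ is replaced by
$y_1^9+\cdots+y_4^9$. Choose a generic homotopy $\sigma_\tau$, $\tau\in[0,1]$, between
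the two sections of $\SO(9)$. Replace $P$ by $|y|^{\nu(\tau)}\sigma_\tau(y/|y|)$, where
$\nu(\tau)$ goes from $9+2m$ to $9$, and let the $\delta_i$ move to $1$. This gives a
$C^1$ family $F_\tau$ satisfying \eqref{eqn:weight}. Each $F_\tau$ is also homogeneous
for a weighted action of $\RR^{>0}$, whose orbits are transverse to the sphere. The
family vanishes transversally on $S^{2n+3}\x[0,1]$: where $z\neq0$ we use the
derivatives in $z$, and where $z=0$ the genericity of $\sigma_\tau$. So its zero set
$W$ is an invariant cobordism from $M_a$ to $\Sigma_a$, of class $C^1$ and hence
smoothable.

Let $p$ be an exponent which is coprime to all the others. The subgroup $\ZZ_p$ of the
circle acts faithfully on the corresponding coordinate, and trivially on the rest.
Forgetting that coordinate and rescaling gives a homeomorphism
\begin{equation}\label{eqn:quotient}
W/\ZZ_p\cong S^{2n+1}\x[0,1].
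\end{equation}
The group $\ZZ_p$ acts trivially on homology, since it lies in a connected group. By
the transfer, $W$ and its two ends have the $\ZZ[1/p]$-homology of a sphere, and the
inclusions of the ends induce isomorphisms. This applies to two coprime values of $p$,
namely $2,5$ if $n=4$, and $5,c$ if $n\geq5$. Therefore $W$ is an integral homology
cobordism between homology spheres.

Next we check that $M_a$ is simply connected. The complement of $\{z_{n+2}=0\}$ in
$M_a$ fibres over the circle by $\arg z_{n+2}$. After rescaling, the fibre is the affine
hypersurface $\{F|_{z_{n+2}=0}=-1\}$. By the join theorem for polar weighted
homogeneous polynomials \cite{Cisneros}, it is homotopy equivalent to the join of
$\{P=1\}$ with $n-3\geq1$ non-empty finite sets. Now $\{P=1\}$ is the fibre of
$\arg P:S^7\setminus K_P\to S^1$. It is connected, because a meridian of $K_P$ maps to
a generator of $\pi_1(S^1)$. So the join is simply connected, and $\pi_1(M_a)$ is
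cyclic, hence trivial. The same holds for $\Sigma_a$. In these dimensions homology
cobordant homotopy spheres are h-cobordant \cite{Kervaire}, so $M_a$ is diffeomorphic
to $\Sigma_a$.

It remains to apply the criteria of \cite{Brieskorn} (see also \cite[\S\S 8--9]{Milnor}).
For $n$ even, $\Sigma_a$ is standard if $\Delta(-1)\equiv\pm1\pmod 8$. Here
$\Delta(t)=\prod(t-\zeta_1\cdots\zeta_{n+2})$, where $\zeta_i\neq1$ runs over the
$a_i$-th roots of unity. A cyclotomic polynomial takes the value $1$ at $-1$ if its
order has two distinct odd prime factors. For $n\geq6$ this covers all the factors of
$\Delta$. For $n=4$ it covers all but the tenth cyclotomic polynomial, which occurs
$(8^4+8)/9=456$ times. So in that case $\Delta(-1)=5^{456}\equiv1\pmod8$.

For $n$ odd, $\Sigma_a$ is standard if $8\,|bP_{2n+2}|$ divides the signature
$$
\sum_{0<j_i<a_i}\operatorname{sign}\,\sin\Big(\pi\sum_i j_i/a_i\Big).
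$$
All the fractions except $j_{n+2}/c$ lie in $\frac1{90}\ZZ$. Each interval
$(\frac r{90},\frac{r+1}{90})$, $0\leq r<90$, contains exactly $N$ of the numbers
$j_{n+2}/c$. Hence the signature is a multiple of $N$, as required.
\end{proof}

\section{Equivariant symplectic homology}\label{sec:4}

We first recall the invariant. Let $(M,\SD)$ be a closed simply connected contact
manifold of dimension $2n+1$ with $c_1(\SD)=0$. For a closed Reeb orbit, $\mu$ denotes
the lower semicontinuous extension of the Conley--Zehnder index, computed with a global
trivialisation of $\det\SD$. It is additive under direct sums, and
\begin{equation}\label{eqn:rotation}
\mu\big(t\mapsto e^{2\pi\sqrt{-1}\,\theta t},\ t\in[0,1]\big)=2\lceil\theta\rceil-1 .
\end{equation}
The linearised flow of a K-contact form is unitary, so all its orbits have
$\mu\equiv n\pmod2$.

Bourgeois and Oancea \cite[\S4.1.2]{BO} showed that for index-positive forms the
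positive $S^1$-equivariant symplectic homology can be defined in the symplectisation,
without a filling. The result $\HC_*(M,\SD)$ does not depend on the index-positive form
(see also \cite[\S9.5]{CO}, and \cite[\S3]{GGM} for the use of Morse--Bott forms). It is
the direct limit of the groups $\HC^{L}_*$ defined by Hamiltonians of slope $L$.

The circle in this theory rotates the loops. A quasi-regular form provides a second
circle, its Reeb flow, and orbits of different periods have different stabilisers in
the resulting torus. We shall see that this forces the differentials between them to
vanish, in the spirit of the equivariant Morse theory of Atiyah and Bott \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:HC}]
Rescale $\eta$ so that $\phi_t$ has period $1$, and fix $L>0$ which is not the period
of an orbit. On $(\RR^{>0}\x M,d(r\eta))$ take a Hamiltonian $h(r)$ which vanishes for
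$r\leq1$, is then strictly convex, and is finally linear of slope $L$. Its non-constant
$1$-periodic orbits form Morse--Bott manifolds, one copy of $Z$ for each pair
$(Z,\ell)$ with $\ell<L$. Their action $rh'-h$ is positive and increases with $\ell$. Put
$$
\beta_j=\sum_{\ell<L}\ \sum_Z b_{j-\mu(Z,\ell)}(Z/S^1).
$$

\smallskip
\noindent{\it Step 1. The complex for the torus.}
The group $G=S^1\x S^1$ acts on loops by
$((\theta,\sigma)\gamma)(t)=\phi_\sigma(\gamma(t+\theta))$, and it preserves the action
functional. We carry out the Borel construction of \cite{BO} for $G$. Let
$E=S^\infty\x S^\infty$. Take the standard Morse function on
$E/G=\CP^\infty\x\CP^\infty$, which has one critical point of index $2i+2i'$ for each
pair $i,i'\geq0$. Choose a $G$-equivariant family $J_{t,e}$, $t\in S^1$, $e\in E$, of
compatible almost complex structures. Near both ends of the symplectisation we take it
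equal to a fixed cylindrical structure invariant under $\phi_t$. A trajectory is a pair
$(e,w)$, taken modulo $G$, where $e:\RR\to E$ is a gradient line of the lifted Morse
function, and $w$ is a cylinder between non-constant orbits with
$$
\partial_sw+J_{t,e(s)}(\partial_tw-X_h)=0 .
$$
Since $G$ acts freely on $E$, equivariance puts no constraint on $J_{t,e}$ over a local
slice, and transversality holds for a generic family as usual. Let $C^G_*$ be the
resulting Morse--Bott complex over $\QQ$, defined by cascades
\cite{BO-MB,Frauenfelder}. It is finite dimensional in each degree. The linearised Reeb
flow is complex linear, so the orientation local systems on the orbit manifolds are
trivial \cite[Appendix B]{KK}.

The absence of a filling matters only for compactness, and the argument of \cite{BO}
applies unchanged. Escape to the convex end is excluded by the maximum principle.
Suppose that a sequence of trajectories approaches the concave end. By \cite{BEHWZ},
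the top level of the limit has negative punctures asymptotic to Reeb orbits. By Stokes'
theorem, a component ending at a non-constant orbit of $h$ must start at an orbit of at
least the same action, and of larger action if it is punctured. So the top level is a
broken trajectory between the original ends, with at least one puncture. The punctured
components are not stationary, hence they are regular for a generic family. A puncture
at $(Z,\ell)$ lowers the dimension by $\mu(Z,\ell)+n-2\geq2$. Therefore this does not
occur in moduli spaces of dimension at most $1$.

The complex has three properties.
\begin{enumerate}
\item[(a)] It is filtered by $\ell$. A trajectory which preserves $\ell$ has $w$
stationary. So the graded piece at $\ell$ is the Morse--Bott complex of the function
pulled back from $E/G$ to the spaces $Z\x_GE$. Its homology is
$$
Q_\ell=\bigoplus_Z H^G_{*-\mu(Z,\ell)}(Z).
$$
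\item[(b)] Let $u,x\in H^2(E/G)$ be the generators corresponding to $\theta,\sigma$.
They act by cap product, that is, by counting the cascades which meet a generic
hyperplane in the first or the second factor of $E/G$. These are filtered chain maps,
and they induce the usual cap products on $Q_\ell$.
\item[(c)] It is also filtered by $i'$. Each graded piece is the $S^1$-equivariant
complex computing $\HC^L_*$, shifted by $2i'$.
\end{enumerate}
Rotation of loops acts on $Z$ with finite stabilisers, so filtering the
$S^1$-equivariant complex by $\ell$ gives $\dim\HC^L_j\leq\beta_j$. Together with (c),
this yields
\begin{equation}\label{eqn:ineq}
\dim H_j(C^G)\leq\sum_{i'\geq0}\dim\HC^L_{j-2i'}\leq\sum_{i'\geq0}\beta_{j-2i'}\, .
\end{equation}

\smallskip
\noindent{\it Step 2. The graded pieces.}
On the orbits of period $\ell$, the element $(\theta,\sigma)$ acts as
$\phi_{\ell\theta+\sigma}$. The subcircle tangent to $\{\ell\theta+\sigma=0\}$ acts
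trivially, and the quotient circle acts with finite stabilisers. Hence
$$
H^*_G(Z,\QQ)=H^*(Z/S^1,\QQ)[u],
$$
and the class $y_\ell=x+\ell u$ lies in $H^2(Z/S^1,\QQ)$. In particular
$y_\ell^{n+1}=0$ on $Q_\ell$. For $\ell'\neq\ell$, multiplication by
$y_{\ell'}=y_\ell+(\ell'-\ell)u$ is injective on $H^*_G(Z,\QQ)$, as one sees from the
leading term in $u$. By duality, $y_{\ell'}$ is surjective on $Q_\ell$.

\smallskip
\noindent{\it Step 3. The connecting maps vanish.}
Let $\ell_1<\cdots<\ell_m$ be the periods smaller than a given period $\ell$, and let
$H^{<\ell}$ be the homology of the corresponding subcomplex of $C^G$. Consider the operator
$$
\Psi=y_{\ell_1}^{n+1}\circ\cdots\circ y_{\ell_m}^{n+1}.
$$
By Step 2, its factors push a class of $H^{<\ell}$ down the filtration one step at a
time, so $\Psi$ annihilates $H^{<\ell}$. Also by Step 2, $\Psi$ is surjective on
$Q_\ell$. The connecting map $\partial:Q_\ell\to H^{<\ell}$ commutes with $\Psi$ by (b).
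Thus $\partial Q_\ell=\partial\Psi Q_\ell=\Psi\partial Q_\ell=0$.

It follows that $H_*(C^G)\cong\bigoplus_\ell Q_\ell$, that is,
$\dim H_j(C^G)=\sum_{i'\geq 0}\beta_{j-2i'}$. So equality holds throughout
\eqref{eqn:ineq}, and $\dim\HC^L_j=\beta_j$. Finally, replacing $\ell$ by $\ell+1$
increases the index by $\mu(M,1)+n>0$. Hence only finitely many pairs $(Z,\ell)$
contribute in degrees $\leq j+1$, and $\HC^L_j=\HC_j(M,\SD)$ for large $L$.
\end{proof}

\section{Contact structures which are not of Sasaki type}\label{sec:5}

To apply Theorem \ref{thm:HC} to an unknown Sasakian form, we need to know that this
form is index-positive. This follows from two results on the minimal discrepancy
$\operatorname{md}$ of a normal isolated singularity of complex dimension $n+1$. For a
contact form $\eta$, let $\operatorname{mi}(\eta)$ be the infimum of $\mu+n-2$ over its
closed orbits. Thus $\eta$ is index-positive if and only if $\operatorname{mi}(\eta)\geq2$.

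\begin{theorem}[{\cite[Theorem 1.1]{McLean}}]\label{thm:McLean}
Suppose that the link $(M,\SD)$ of a normal isolated singularity has $H^1(M,\QQ)=0$ and
$c_1(\SD)$ torsion. Then the supremum of $\operatorname{mi}(\eta)$ over all contact
forms for $\SD$ equals $2\operatorname{md}$ if $\operatorname{md}\geq0$, and it is
negative otherwise.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{LZ}}]\label{thm:LZ}
Let $\eta$ be a quasi-regular Sasakian form whose affine cone is a klt singularity. Then
$\operatorname{mi}(\eta)=2\operatorname{md}$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:parity}]
Let $\eta'$ be a Sasakian form for $\SD$. Passing to the conjugate structure if
necessary, we may assume that it defines the same co-orientation as $\eta$. We may also
assume that it is quasi-regular, since the approximation of \cite[Theorem 7.1.10]{BG}
changes the Reeb field and keeps the CR structure. Then $(M,\SD)$ is the link of the
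affine cone of $\eta'$, which is a normal isolated singularity \cite[\S2.1]{LZ}.

As $\operatorname{mi}(\eta)\geq2$, Theorem \ref{thm:McLean} gives
$\operatorname{md}\geq1$. In particular the singularity is $\QQ$-Gorenstein and klt
\cite[Corollary 5.17]{BFFU}. By Theorem \ref{thm:LZ}, $\eta'$ is index-positive, so we
can compute $\HC_*(M,\SD)$ by applying Theorem \ref{thm:HC} to $\eta'$. All the indices
are congruent to $n$ modulo $2$, so only odd Betti numbers contribute in a degree
$j\equiv n+1$. The spaces $Z/S^1$ are now compact K\"ahler orbifolds, and their odd
Betti numbers are even.
\end{proof}

We turn to the manifolds $M_a$. The set $\Fix(\phi_\ell)$ is the part of $M_a$ where the
coordinates with $\ell/a_i\notin\ZZ$ vanish. In particular all periods are integers. Put
$$
I(\ell)=\sum_{i=1}^{n+2}\lceil\ell/a_i\rceil-\ell .
$$

\begin{proposition}\label{prop:index}
The orbits of $\eta_a$ of period $\ell$ have index $2I(\ell)-n$. The form $\eta_a$ is
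index-positive, and $I(9j)>I(9)$ for all $j\geq2$.
\end{proposition}

\begin{proof}
Along $M_a$, the trivial symplectic bundle $\CC^{n+2}$ splits invariantly as the sum of
$\SD_a$, the normal bundle of $M_a$ in the sphere, and the complex line spanned by the
position vector. The normal bundle is trivialised by $dF$, preserving orientation, and
by \eqref{eqn:weight} the flow acts on it as $e^{2\pi\sqrt{-1}\,t}$. On the last summand
the flow acts trivially. By \eqref{eqn:rotation},
$$
\mu=\sum_i\big(2\lceil\ell/a_i\rceil-1\big)-(2\ell-1)-(-1)=2I(\ell)-n .
$$
So index-positivity means that the integer $I(\ell)$ exceeds $1$ for every period
$\ell$. Note that $\frac49+\frac12+\frac15-1=\frac{13}{90}$. For $n\geq5$ we get
$I(\ell)\geq\frac{13}{90}\ell+\lceil\ell/c\rceil>1$. For $n=4$ every period is a multiple
of $9$ or of $10$, and again $I(\ell)\geq\frac{13}{90}\ell>1$.

For the last claim we may omit the non-decreasing term $\lceil\ell/c\rceil$. What
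remains equals $5k-3$ for $\ell=9$. For $\ell=9j$, $j\geq2$, it is at least
$j(\frac92k-\frac{16}5)\geq9k-\frac{32}5$, which is greater than $5k-3$ since $k\geq1$.
\end{proof}

Together with Theorem \ref{thm:sphere}, the next result proves Theorem \ref{thm:main}.

\begin{theorem}
The contact structure $\SD_a$ is not of Sasaki type. For each $n\geq5$, the manifolds
$(M_a,\SD_a)$ fall into infinitely many contactomorphism classes as $c$ varies.
\end{theorem}

\begin{proof}
Theorem \ref{thm:HC} applies to $\eta_a$. We use it in the degree $j_0=2I(9)-n+1$, where
only odd Betti numbers contribute. There are three kinds of periods.
\begin{itemize}
\item If $9\nmid\ell$, then $y=0$ on $\Fix(\phi_\ell)$, which is therefore the link of a
holomorphic Brieskorn polynomial. Its quotient is a K\"ahler orbifold, so the
contribution is even.
\item If $\ell=9$, then $\Fix(\phi_\ell)=K_P$ and its quotient is $B$. The contribution
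is $b_1(B)=1$.
\item If $\ell=9j$ with $j\geq2$, then the index is larger than $j_0$ by Proposition
\ref{prop:index}, and there is no contribution.
\end{itemize}
Hence $\dim\HC_{j_0}(M_a,\SD_a)$ is odd, and by Corollary \ref{cor:parity} the structure
$\SD_a$ is not of Sasaki type.

Now let $n\geq5$. The submanifold $M'=M_a\cap\{z_{n+2}=0\}$ can be taken independent of
$c$. If $c\nmid\ell$, then $\Fix(\phi_\ell)\subset M'$. If $c\mid\ell$, then
$\Fix(\phi_\ell)/\ZZ_c$ is a coordinate sphere or is empty, as in \eqref{eqn:quotient}.
In this case $\Fix(\phi_\ell)/S^1$ is a weighted projective space or is empty, and it has
no odd rational homology.

Let $o_c(D)$ be the sum of $\dim\HC_j(M_a,\SD_a)$ over the degrees $j\leq D$ with
$j\equiv n+1\pmod 2$. The function $o_c$ is a contact invariant. By Theorem \ref{thm:HC},
$$
o_c(D)=\sum b_i\big(\Fix(\phi_\ell|_{M'})/S^1\big),
$$
summed over the odd $i$ and the $\ell$ with $c\nmid\ell$ and $2I(\ell)-n+i\leq D$. Define
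$o_\infty(D)$ by the same formula, dropping the condition $c\nmid\ell$ and replacing
$\lceil\ell/c\rceil$ by $1$ in $I(\ell)$. This is a finite sum, independent of $c$, which
contains all the terms of $o_c(D)$. For fixed $D$ we have $o_c(D)=o_\infty(D)$ once $c$
is large. For fixed $c$ we have $o_c(D)<o_\infty(D)$ once $D$ is large, because
$\ell=9c$ contributes $b_1(B)$ to $o_\infty$ only. So each function $o_c$ occurs for
only finitely many values of $c$.
\end{proof}

In dimension $3$ every K-contact form is Sasakian, so the question of the introduction
is left open only for $S^5$ and $S^7$. Corollary \ref{cor:parity} cannot decide these
cases. There a component $Z$ of dimension at least $5$ is either the whole sphere or,
by Smith theory, a rational homology $5$-sphere, so $Z/S^1$ has no odd rational
homology. The remaining quotients are points or oriented surfaces. Thus $9$ is the
lowest dimension in which this obstruction can be non-zero on a sphere.

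\begin{thebibliography}{99}

\bibitem{AB} M. Atiyah, R. Bott, {\it The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem{BFMT} I. Biswas, M. Fern\'andez, V. Mu\~noz, A. Tralle, {\it On formality of
Sasakian manifolds}, J. Topol. 9 (2016).

\bibitem{BFFU} S. Boucksom, T. de Fernex, C. Favre, S. Urbinati, {\it Valuation spaces
and multiplier ideals on singular varieties}, in: Recent advances in algebraic
geometry, Cambridge Univ. Press, 2015.

\bibitem{Bourgeois} F. Bourgeois, {\it A Morse--Bott approach to contact homology},
Ph.D. thesis, Stanford University, 2002.

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder,
{\it Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{BO-MB} F. Bourgeois, A. Oancea, {\it Symplectic homology, autonomous
Hamiltonians, and Morse--Bott moduli spaces}, Duke Math. J. 146 (2009).

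\bibitem{BO} F. Bourgeois, A. Oancea, {\it $S^1$-equivariant symplectic homology and
linearized contact homology}, Int. Math. Res. Not. (2017).

\bibitem{BG} C. Boyer, K. Galicki, {\it Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem{BMK} C. Boyer, L. Macarini, O. van Koert, {\it Brieskorn manifolds, positive
Sasakian geometry, and contact topology}, Forum Math. 28 (2016).

\bibitem{Brieskorn} E. Brieskorn, {\it Beispiele zur Differentialtopologie von
Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem{CNY} B. Cappelletti-Montano, A. De Nicola, I. Yudin, {\it Hard Lefschetz
theorem for Sasakian manifolds}, J. Differential Geom. 101 (2015).

\bibitem{CO} K. Cieliebak, A. Oancea, {\it Symplectic homology and the
Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Cisneros} J. L. Cisneros-Molina, {\it Join theorem for polar weighted
homogeneous singularities}, Contemp. Math. 475 (2008).

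\bibitem{Donaldson} S. Donaldson, {\it Symplectic submanifolds and almost-complex
geometry}, J. Differential Geom. 44 (1996).

\bibitem{Frauenfelder} U. Frauenfelder, {\it The Arnold--Givental conjecture and moment
Floer homology}, Int. Math. Res. Not. (2004).

\bibitem{GS} E. Gathercole, B. Simeonov, {\it On the symplectic cohomology of orbifold
divisor complements}, arXiv:2611.14449.

\bibitem{Geiges} H. Geiges, {\it Constructions of contact manifolds}, Math. Proc.
Cambridge Philos. Soc. 121 (1997).

\bibitem{GGM} V. Ginzburg, B. G\"urel, L. Macarini, {\it Multiplicity of closed Reeb
orbits on prequantization bundles}, Israel J. Math. 228 (2018).

\bibitem{Giroux} E. Giroux, {\it Remarks on Donaldson's symplectic submanifolds},
arXiv:1803.05929.

\bibitem{Gompf} R. Gompf, {\it A new construction of symplectic manifolds}, Ann. of
Math. 142 (1995).

\bibitem{HT} B. Hajduk, A. Tralle, {\it On simply connected K-contact non-Sasakian
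manifolds}, J. Fixed Point Theory Appl. 16 (2014).

\bibitem{Kervaire} M. Kervaire, {\it Smooth homology spheres and their fundamental
groups}, Trans. Amer. Math. Soc. 144 (1969).

\bibitem{Kollar} J. Koll\'ar, {\it Circle actions on simply connected $5$-manifolds},
Topology 45 (2006).

\bibitem{KK} M. Kwon, O. van Koert, {\it Brieskorn manifolds in contact topology},
Bull. Lond. Math. Soc. 48 (2016).

\bibitem{LZ} C. Li, Z. Zhou, {\it K\"ahler compactification of $\CC^n$ and Reeb
dynamics}, arXiv:2409.10275.

\bibitem{McLean} M. McLean, {\it Reeb orbits and the minimal discrepancy of an isolated
singularity}, Invent. Math. 204 (2016).

\bibitem{Milnor} J. Milnor, {\it Singular points of complex hypersurfaces}, Princeton
Univ. Press, 1968.

\bibitem{Munoz} V. Mu\~noz, {\it A Smale--Barden manifold admitting K-contact but not
Sasakian structure}, arXiv:2011.05783.

\bibitem{MR} V. Mu\~noz, J. Rojo, {\it On the construction of K-contact non-Sasakian
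Smale--Barden manifolds}, arXiv:2606.05824.

\bibitem{MT} V. Mu\~noz, A. Tralle, {\it Simply connected K-contact and Sasakian
manifolds of dimension $7$}, Math. Z. 281 (2015).

\bibitem{Neumann} W. Neumann, {\it Cyclic suspension of knots and periodicity of
signature for singularities}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem{ON} F. \"Ozt\"urk, K. Niederkr\"uger, {\it Brieskorn manifolds as contact
branched covers of spheres}, Period. Math. Hungar. 54 (2007).

\end{thebibliography}

\end{document}
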